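\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\d}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[The Critical Window for Localized Solutions]{The Critical Window for Localized Solutions to a Diophantine Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D75, 11P05, 11P55}

\begin{document}

\begin{abstract}
Fix $\tau>0$ and a non-integer $\theta>2$. We study the solutions of $|x_1^\theta+\cdots+x_s^\theta-R|<\tau$ in integers within $Y$ of $X=(R/s)^{1/\theta}$. Bhargava showed that, for large $s$, solubility for all large $R$ sets in at $Y\sim\omega\sqrt X$, where $\omega=(\lfloor s/2\rfloor(\theta-1))^{-1/2}$. We prove an asymptotic formula, valid in particular for $Y=c\sqrt X$, as soon as $s>\lceil\theta\rceil(\lceil\theta\rceil+1)$. With five more variables we resolve the critical case: the transition takes place at $Y=\omega\sqrt X+(\omega_0+o(1))X^{1/4}$, for a constant $\omega_0>0$ which we determine. When $s$ is odd, $\omega_0$ depends on whether $\theta$ is rational.
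\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with how close together the summands can be taken in a version of Waring's problem with real exponent. Let $\tau>0$, a non-integer $\theta>2$ and an integer $s\ge4$ be fixed. Given a large real number $R$, put $X=(R/s)^{1/\theta}$, and let $N(R,Y)$ count the integer solutions of
\begin{equation}\label{eq:main}
|x_1^\theta+\cdots+x_s^\theta-R|<\tau,\qquad X-Y<x_i\le X+Y\quad(1\le i\le s).
\end{equation}
We write throughout
\[
k=\lceil\theta\rceil,\qquad r=\lfloor s/2\rfloor,\qquad \omega=(r(\theta-1))^{-1/2},\qquad \gamma=(\theta-2)\omega^2 .
\]

Building on work of Wright \cite{Wright} and Daemen \cite{Daemen1} for integer exponents, Bhargava \cite{B1} proved that $N(R,c\sqrt X)$ vanishes for arbitrarily large $R$ when $c<\omega$. He also proved that $N(R,Y)\gg X^{1-\theta}Y^{s-1}$ when $Y=c\sqrt X$, $c>\omega$ and $s\ge(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)+1$. In \cite{B2} he notes that $s\ge\theta^2+9\theta^{3/2}+1$ also suffices when $\theta>3$. Our first result needs fewer variables than either condition, and it replaces the lower bound by an asymptotic formula. Define
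\[
\Psi(t)=\int_{\R^2}\Big(\int_{-1}^1e(\beta_1u+\beta_2u^2)\d u\Big)^se(-\beta_2t)\d\boldsymbol\beta .
\]
For the values of $s$ below, $\Psi$ is continuous, positive on $(0,2r)$ and zero elsewhere.

\begin{theorem}\label{thm:asym}
Let $s\ge k(k+1)+1$ and fix $0<\kappa<1/3$. There is $\delta>0$ such that, uniformly for $X^{1/3+\kappa}\le Y\le X^{1-\kappa}$,
\[
N(R,Y)=\frac{4\tau X^{2-\theta}Y^{s-3}}{\theta(\theta-1)}\bigg(\sum_{n\in\Z}\Psi\Big(\frac{2X(sX-n)}{(\theta-1)Y^2}\Big)+O\big((1+Y^2/X)X^{-\delta}\big)\bigg).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $s\ge k(k+1)+1$ and $Y=c\sqrt X$, with $c>0$ fixed. Then
\[
N(R,Y)=\big(\tau\mathfrak J(\{sX\})+O(X^{-\delta})\big)X^{1-\theta}Y^{s-1},
\]
where
\[
\mathfrak J(\rho)=\frac4{\theta(\theta-1)c^2}\sum_{j\ge0}\Psi\Big(\frac{2r\omega^2(j+\rho)}{c^2}\Big).
\]
If $c>\omega$, then $\mathfrak J$ is bounded away from zero on $[0,1]$. If $c\le\omega$, then the set of $R$ with $N(R,Y)=0$ has density $1-c^2/\omega^2$.
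\end{corollary}

Both the asymptotic formula and the density were asked for in \cite{B1}. For comparison, one has $k(k+1)+1<\theta^2+3\theta+3$, and for $2<\theta<3$ we need $13$ variables in place of $31$ or $43$. With integer exponents, Daemen's asymptotic formula \cite{Daemen2} requires $Y$ to exceed $\sqrt X$ by a power of $\log X$.

Our main results concern the case $c=\omega$, which is left open in \cite{B1}. It is suggested there that a second transition might occur at $Y=\omega\sqrt X+\omega_0X^\delta$, for some $\delta<1/2$ and some $\omega_0$. We prove that this is so, with $\delta=1/4$ and
\begin{equation}\label{eq:w0}
\omega_0^2=\begin{cases}
\dfrac{\omega}{r(r-1)}\Big(2+\dfrac{r(\theta-1)}{\theta-2}\Big)&\text{if $s$ is even},\\[3mm]
\dfrac{\omega}{r(4r-1)}&\text{if $s$ is odd and $\theta$ is irrational}.
\end{cases}
\end{equation}
If $s$ is odd and $\theta$ is rational, then $\omega_0^2$ is strictly larger than $\omega/(r(4r-1))$. In all cases $\omega_0$ is given by the planar covering problem \eqref{eq:def}.

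\begin{theorem}\label{thm:pos}
Let $s\ge k(k+1)+6$ and fix $c>\omega_0$. Then for all sufficiently large $R$,
\[
N(R,\omega\sqrt X+cX^{1/4})\gg X^{r/2+1-\theta}.
\]
\end{theorem}

\begin{theorem}\label{thm:neg}
Let $s\ge4$ and fix $c<\omega_0$. Then there are arbitrarily large $R$ with $N(R,\omega\sqrt X+cX^{1/4})=0$.
\end{theorem}

In particular, $Y=\omega\sqrt X$ is not large enough. The condition on $s$ in Theorem \ref{thm:pos} is also weaker than those of \cite{B1,B2}.

The exponent $1/4$ arises as follows. For the hardest values of $R$, the variables are forced into two clusters near $X\pm\omega\sqrt X$. Raising a variable in one cluster by $1$ and lowering one in the other changes $\sum x_i^2$ by a quantity of order $\sqrt X$. The clusters must have width of order $X^{1/4}$ to fill these gaps. At exactly this width a second obstruction appears: the cubic term in the Taylor expansion has only a bounded range in which to bridge consecutive values of $\sum x_i^2$. The constant $\omega_0$ accounts for both.

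Some questions remain. We do not reach the range $s>2\theta-1$ conjectured in \cite{B1}, and we do not treat $c=\omega_0$. We also have no closed formula for $\omega_0$ when $s$ is odd and $\theta$ is rational.

Several of our tools are borrowed. We fix $x_1+\cdots+x_s$ as in \cite{Daemen1,B1}, and we confine power sums one at a time as in Arkhipov and Zhitkov \cite{AZ} and Poulias \cite{Poulias}. The saving in variables comes from stopping the Taylor expansion at degree $k-1$ and treating the whole remainder as the last coordinate of a curve. The decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} applies to this curve. The use of four extra variables in Lemma \ref{lem:mean} is modelled on an argument in \cite{B2}.

As for notation, $e(x)=e^{2\pi ix}$, and $\{x\}$ and $\|x\|$ are the fractional part and the distance to $\Z$. We put $p=k(k+1)$ and $Z=X^{1/4}$. Statements involving $\epsilon$ hold for every $\epsilon>0$, and $\delta$ is a positive constant which may change from line to line. Implied constants may depend on all fixed parameters. Theorem \ref{thm:neg} is proved in Section \ref{sec:neg}. Section \ref{sec:prelim} sets up the Davenport--Heilbronn method, and Sections \ref{sec:min}, \ref{sec:triv} and \ref{sec:maj} treat the minor, trivial and major arcs.

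\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

\subsection{The constant $\omega_0$}
Attach to $\mathbf u\in\R^{2r}$ the quantities
\begin{equation}\label{eq:vq}
v_+=\sum_{i\le r}u_i,\quad v_-=\sum_{i>r}u_i,\quad q_+=\sum_{i\le r}u_i^2,\quad q_-=\sum_{i>r}u_i^2 .
\end{equation}
For $c>0$ and $\nu\ge0$, let $D(c,\nu)$ be the compact set of points
\[
(q_++q_-+\xi^2,\ q_+-q_-+2\nu\xi),\qquad\text{where }\xi=v_--v_+.
\]
Here $\mathbf u$ is subject to $u_i\le c+\nu$ for all $i$, to $v_++v_-=0$, and, if $s$ is even, to $\xi=0$. Let $\Lambda_0=4\omega\Z\times(2\omega/\gamma)\Z$. For even $s$ put $\Lambda=\Lambda_0$, and for odd $s$ let $\Lambda$ be the closure of $\Lambda_0+\Z(2\omega,\omega)$. We define
\begin{equation}\label{eq:def}
\omega_0=\inf\{c>0: D(c,\nu)+\Lambda=\R^2\text{ for all }\nu\ge0\}.
\end{equation}
Note that $D(c,\nu)$ increases with $c$.

We check the assertions made about $\omega_0$ in the introduction. By passing to the non-negative variables $b-u_i$, one sees the following. If $u_1,\dots,u_r\le b$ have a given sum $v\le rb$, then the possible values of $q=\sum u_i^2$ are exactly those with
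\begin{equation}\label{eq:var}
0\le q-v^2/r\le(1-1/r)(rb-v)^2 .
\end{equation}
For even $s$, therefore, $D(c,\nu)$ is the square $|t-L|+|d|\le L$ in the $(t,d)$-plane, where $L=r(r-1)(c+\nu)^2$. Its translates by $\Lambda_0$ cover $\R^2$ if and only if $L\ge2\omega+\omega/\gamma$. This gives the first line of \eqref{eq:w0}.

For odd $s$ the set $D(c,\nu)$ contains this square, so $\omega_0<\infty$. The vector $\mathbf u$ now ranges over a simplex, whose vertices are the permutations of $(c+\nu)(1,\dots,1,1-2r)$. The first coordinate of the corresponding point is a strictly convex function of $\mathbf u$, and it fills the interval $[0,2r(4r-1)(c+\nu)^2]$. If $\theta$ is irrational then so is $\gamma$, whence $\Lambda=2\omega\Z\times\R$, and the second line of \eqref{eq:w0} follows. If $\theta$ is rational then $\Lambda$ is discrete. When $c^2=\omega/(r(4r-1))$, the set $D(c,0)+\Lambda$ then meets the line $t=0$ in countably many points. Since $D(c,0)=c^2D(1,0)$ is compact, the covering still fails for slightly larger $c$.

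\subsection{Solutions near the threshold}
Define
\begin{equation}\label{eq:g}
\begin{aligned}
g(y)&=\frac{(X+y)^\theta-X^\theta-\theta X^{\theta-1}y}{\binom\theta2X^{\theta-2}}\\
&=y^2+\frac{\theta-2}{3X}y^3+\frac{(\theta-2)(\theta-3)}{12X^2}y^4+O\Big(\frac{|y|^5}{X^3}\Big).
\end{aligned}
\end{equation}
For $|y|\le X/2$ we have $g(y)\ge0$. Since $\theta\notin\Z$, each derivative $g^{(j)}$ with $j\ge2$ has constant sign in this range, and $|g^{(j)}|\asymp X^{2-j}$. If $y_i=x_i-X$ and $n=\sum x_i$, the first inequality in \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:norm}
\Big|\sum_{i=1}^sg(y_i)-E_n\Big|<\tau_0,\qquad E_n=\frac{2X(sX-n)}{\theta-1},\qquad \tau_0=\frac{2\tau X^{2-\theta}}{\theta(\theta-1)} .
\end{equation}

Consider a solution with $Y\ll\sqrt X$. Then $\sum y_i=n-sX\ll1$. Either the positive $y_i$ or the negative $y_i$ number at most $r$, so
\begin{equation}\label{eq:l1}
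\sum|y_i|\le2rY+O(1).
\end{equation}
As $g(y_i)=y_i^2+O(\sqrt X)$ and $g\ge0$, it follows that
\begin{equation}\label{eq:nrange}
-X^{-1}\le sX-n\le Y^2/(\omega^2X)+O(X^{-1/2}).
\end{equation}

Now let $n$ be an integer for which $\varrho=sX-n$ lies in $[1/2,3/2]$. Define $W$ and $\nu$ by
\[
W=\omega\sqrt{\varrho X}=\omega\sqrt X-\nu Z,
\]
so that $E_n=2rW^2$ and $\sqrt\varrho=1-\nu/(\omega Z)$. We call $\mathbf x\in\Z^s$ \emph{clustered} if $\sum x_i=n$ and
\[
y_i=W+Zu_i\quad(i\le r),\qquad y_i=-W-Zu_i\quad(r<i\le2r),
\]
and $y_s=Z\xi$ when $s$ is odd, where $u_i,\xi\ll1$. For even $s$ we set $\xi=0$.

\begin{lemma}\label{lem:shape}
Suppose that $\nu\ll1$ and $Y=\omega\sqrt X+cZ$. After a permutation, every solution of \eqref{eq:main} with $\sum x_i=n$ is clustered and has $u_i\le c+\nu$.
\end{lemma}

\begin{proof}
We have $Y=W+(c+\nu)Z$, so \eqref{eq:norm} gives $\sum y_i^2=2rY^2+O(YZ)$. With \eqref{eq:l1} this yields $\sum|y_i|(Y-|y_i|)\ll YZ$. Thus each $|y_i|$ is within $O(Z)$ of $0$ or of $Y$. The value of $\sum y_i^2$ shows that exactly $2r$ of them are near $Y$. The value of $\sum y_i$ shows that each sign occurs $r$ times among these.
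\end{proof}

A \emph{triple} will mean $(j,l,h)\in\Z^3$ with $j\equiv n-l\pmod2$, and with $l=0$ if $s$ is even. For a triple we put $\xi=(l-X)/Z$ if $s$ is odd, and $\xi=0$ if $s$ is even. A clustered $\mathbf x$ determines a triple through
\[
j=\sum_{i\le r}x_i-\sum_{r<i\le2r}x_i,\qquad 2h+n=\sum_{i=1}^sx_i^2,\qquad l=x_s\ \text{ for odd }s.
\]
Put
\[
S_0=n-2nX+sX^2-E_n,\qquad S_1=\big(\tfrac16(\theta-2)(\theta-3)r\omega^4-\gamma\big)\varrho^2,
\]
and define
\[
t(j,h)=\frac{2h+S_0-2W(j-2rW)}{Z^2},\qquad
d(l,h)=\frac{\omega}{\gamma\sqrt\varrho}\big(\gamma\varrho Z\xi-2h-S_0-S_1\big).
\]

\begin{lemma}\label{lem:ident}
Let $\mathbf x$ be clustered, with triple $(j,l,h)$. In the notation \eqref{eq:vq},
\begin{equation}\label{eq:exact}
Z(v_++v_-)=j-2rW,\quad Z(v_+-v_-+\xi)=-\varrho,\quad q_++q_-+\xi^2=t(j,h),
\end{equation}
and
\begin{equation}\label{eq:fine}
\sum_{i=1}^sg(y_i)-E_n=\frac{\gamma\sqrt\varrho}{\omega}\big(q_+-q_--d(l,h)\big)+O(1/Z).
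\end{equation}
\end{lemma}

\begin{proof}
The first two identities are immediate. The third follows from
\[
2h+S_0=\sum y_i^2-E_n=2WZ(v_++v_-)+Z^2(q_++q_-+\xi^2).
\]
We also have
\[
\sum y_i^3=-3W^2(\varrho+Z\xi)+3WZ^2(q_+-q_-)+O(Z^3),\qquad\sum y_i^4=2rW^4+O(W^3Z).
\]
Insert these in \eqref{eq:g}, and use $(\theta-2)W^2/X=\gamma\varrho$ and $(\theta-2)WZ^2/X=\gamma\sqrt\varrho/\omega$. This gives \eqref{eq:fine}.
\end{proof}

The dependence on $R$ is captured by the vector
\[
\mathbf z=(z_1,z_2)=\Big(4r\omega W-2\omega n,\ -(s-2r)\omega X-\frac\omega\gamma(S_0+S_1)\Big).
\]

\begin{lemma}\label{lem:lattice}
Let $(j,l,h)$ be a triple, and suppose that $\nu,\xi\ll1$. If either of the vectors
\[
\big(t(j,h),\ d(l,h)+2\nu\xi\big),\qquad \mathbf z+\omega\big(2(n-j),\ l-2h/\gamma\big)
\]
is $O(1)$, then they differ by $O(1/Z)$, and $j-2rW\ll1$. The second vector lies in $\mathbf z+l(2\omega,\omega)+\Lambda_0\subseteq\mathbf z+\Lambda$.
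\end{lemma}

\begin{proof}
Since $\varrho Z\xi=Z\xi-2\nu\xi/\omega+O(1/Z)$, the definition of $d(l,h)$ gives
\[
\sqrt\varrho\,d(l,h)+2\nu\xi=z_2+\omega(l-2h/\gamma)+O(1/Z).
\]
In either case, then, $d(l,h)\ll1$. Hence $2h+S_0\ll Z$, and
\[
t(j,h)=-2\omega\sqrt\varrho\,(j-2rW)+O(1/Z).
\]
The first coordinate of the second vector is $-2\omega(j-2rW)$. As $\sqrt\varrho=1+O(1/Z)$, the first claim follows. The last holds because $n-j\equiv l\pmod 2$.
\end{proof}

\subsection{Construction of the exceptional values}
Since $N(R,Y)$ increases with $Y$, we may assume that $0<c<\omega_0$. By \eqref{eq:def}, there are $\nu_0\ge0$ and a point $\mathbf z_0$ outside the closed set $D(c,\nu_0)+\Lambda$. Take a large integer $n$ and put $X_0=(n+1)/s$. Let $X$ run over the interval on which
\[
X_0^{-1/2}\le1-\frac{2\nu_0}{\omega X_0^{1/4}}-\varrho\le CX_0^{-1/2},
\]
where $C$ is a large constant. On this interval $\nu=\nu_0+o(1)$. By \eqref{eq:nrange}, every solution with $Y=\omega\sqrt X+cZ$ has $\sum x_i=n$.

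With $n$ fixed, differentiation gives
\[
\frac{\d z_1}{\d X}\sim2rs\omega^2\sqrt X,\qquad\frac{\d z_2}{\d X}\sim\frac{2s\omega X}{\gamma(\theta-1)} .
\]
If $C$ is large, we can therefore choose $X$ in the middle third of the interval so that $z_1$ agrees with the first coordinate of $\mathbf z_0$ modulo $4\omega$. A further change of $O(1/X)$ in $X$ makes the second coordinates agree modulo $2\omega/\gamma$, and it alters $z_1$ by $o(1)$. Thus $\mathbf z\in\mathbf z_0+\Lambda+o(1)$.

Suppose that the resulting $R=sX^\theta$ admits a solution for infinitely many $n$. By Lemma \ref{lem:shape} we may take the solution to be clustered, with $u_i\le c+\nu_0+o(1)$. Lemmas \ref{lem:ident} and \ref{lem:lattice} give $v_++v_-=o(1)$, $\xi=v_--v_++o(1)$ and
\[
(q_++q_-+\xi^2,\ q_+-q_-+2\nu\xi)\in\mathbf z_0+\Lambda+o(1).
\]
Pass to a subsequence on which $\mathbf u$ converges. The limit yields a point of $D(c,\nu_0)$ in $\mathbf z_0+\Lambda$, contrary to the choice of $\mathbf z_0$. This proves Theorem \ref{thm:neg}.

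\section{Proof of Theorems \ref{thm:asym} and \ref{thm:pos}: Preliminaries and the Davenport--Heilbronn Method}\label{sec:prelim}

For an interval $I$ put
\[
F_I(\alpha,\lambda)=\sum_{x\in I}e\big(\alpha(x-X)+\lambda g(x-X)\big).
\]
Let $\chi$ be a Schwartz function, $n$ an integer and $E$ a real number. Orthogonality and Fourier inversion give
\begin{multline}\label{eq:DH}
\sum_{\substack{x_i\in I_i\\x_1+\cdots+x_m=n}}\chi\Big(\sum_{i=1}^mg(x_i-X)-E\Big)\\
=\int_\R\int_{-1/2}^{1/2}\Big(\prod_{i=1}^mF_{I_i}(\alpha,\lambda)\Big)e\big(\alpha(mX-n)-\lambda E\big)\widehat\chi(\lambda)\d\alpha\d\lambda .
\end{multline}
We use this identity in two settings.
\begin{itemize}
\item[(I)] \emph{One cluster.} Here $m=s$, and every $I_i$ is $(X-Y,X+Y]$, with $Y$ as in Theorem \ref{thm:asym}. We write $F$ for the exponential sum.
\item[(II)] \emph{Two clusters.} Here $m=2r$, and the $I_i$ consist of $r$ copies of each of two intervals $I_\pm$. These have length $\asymp Z$ and lie within $O(Z)$ of $X\pm W$, where $W\asymp\sqrt X$. We write $F_\pm$ for the two sums.
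\end{itemize}

Put $\delta_0=\frac15\min\{\theta-2,k-\theta\}$ and $\Delta=X^{-\delta_0}$. Then $\tau_0$ and $1/Z$ are both $o(\Delta)$. Fix a smooth $\psi\ge0$ supported in $(-1,1)$, with $\psi(0)>0$ and $\int\psi=1$, and write $\psi_a(u)=a^{-1}\psi(u/a)$.

In setting (I) we use the convolution $\chi_\pm$ of $\psi_{\tau_0\Delta}$ with the indicator function of $|u|\le\tau_0(1\pm\Delta)$. The indicator function of $|u|<\tau_0$ lies between $\chi_-$ and $\chi_+$. For every $A>0$ we have
\begin{equation}\label{eq:kernel}
\widehat\chi_\pm(\lambda)=2\tau_0\big(1+O(\Delta+\tau_0|\lambda|)\big),\qquad\widehat\chi_\pm(\lambda)\ll\tau_0(1+\tau_0\Delta|\lambda|)^{-A}.
\end{equation}
In setting (II) we use $\psi_{\tau_0}$ and $\psi_\Delta$.

The arcs are defined by conditions on $\lambda$ alone. The major arcs $\mathfrak M$ are given by $|\lambda|\le\Delta^{-1}Y^{-2}$ in setting (I), and by $|\lambda|\le\Delta^{-1/2}$ in setting (II). The trivial arcs $\mathfrak t$ are given by $|\lambda|>X^{k-2}$. The minor arcs $\mathfrak m$ are what remains.

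\section{Minor Arc Bounds}\label{sec:min}

\subsection{Mean value estimates}
We use the following consequence of the decoupling theorem \cite[Theorem 1.2]{BDG}. It is the version for curves with torsion in Guo, Li, Yung and Zorin-Kranich \cite[Lemma 3.6 and Corollary 3.7]{GLYZ}, applied to single exponentials.

\begin{lemma}\label{lem:dec}
Suppose that $\|\phi\|_{C^{k+1}[0,1]}\ll1$ and $|\phi^{(k)}|\gg1$ on $[0,1]$. Put $\Gamma(t)=(t,\dots,t^{k-1},\phi(t))$. Then, for every ball $B\subset\R^k$ of radius $N^k$,
\[
\frac1{|B|}\int_B\Big|\sum_{w=1}^Ne\big(\boldsymbol\beta\cdot\Gamma(w/N)\big)\Big|^p\d\boldsymbol\beta\ll N^{p/2+\epsilon}.
\]
\end{lemma}

Let $I$ be one of the intervals of Section \ref{sec:prelim}, with $I\cap\Z=\{P+1,\dots,P+N\}$. Put $G(w)=g(P+w-X)$ and $a_j=G^{(j)}(0)/j!$. Thus $|a_j|\asymp X^{2-j}$ for $j\ge2$. For a tuple $\mathbf w$ of even length, let $[f]$ denote the sum of $f(w_i)$ over the first half of the tuple minus the sum over the second half.

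\begin{lemma}\label{lem:count}
Uniformly in $h_1\in\Z$ and $H\in\R$, the number of $\mathbf w\in\{1,\dots,N\}^p$ with $[w]=h_1$ and $|[G]-H|\le X^{2-k}$ is
\[
\ll N^{p/2+\epsilon}\prod_{j=3}^k(1+N^j/X).
\]
\end{lemma}

\begin{proof}
Write $h_j=[w^j]$. For $2\le i\le k-1$, Taylor's theorem gives
\[
a_1h_1+\cdots+a_ih_i=H+O(X^{1-i}N^{i+1}).
\]
Once $h_1,\dots,h_{i-1}$ are known, there are thus $O(1+N^{i+1}/X)$ choices for $h_i$. It remains to show that each choice of $h_1,\dots,h_{k-1}$ arises from $O(N^{p/2+\epsilon})$ solutions.

Define $\phi$ by
\[
G(w)=a_0+\cdots+a_{k-1}w^{k-1}+X^{2-k}N^k\phi(w/N).
\]
Then $\phi$ vanishes to order $k$ at $0$, and $|\phi^{(k)}|\asymp1$ and $\phi^{(k+1)}\ll N/X$. So Lemma \ref{lem:dec} applies. For the solutions in question, each coordinate of $[\Gamma(w/N)]$ lies within $N^{-k}$ of a fixed number. Choose a Schwartz function $\Omega\ge0$ on $\R^k$ with $\widehat\Omega\ge0$ everywhere and $\widehat\Omega\ge1$ on $[-1,1]^k$. By Fourier inversion and the triangle inequality, the number of these solutions is at most
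\[
N^{-k^2}\int_{\R^k}\Omega(N^{-k}\boldsymbol\beta)\Big|\sum_{w=1}^Ne\big(\boldsymbol\beta\cdot\Gamma(w/N)\big)\Big|^p\d\boldsymbol\beta .
\]
Covering $\R^k$ by balls of radius $N^k$, we see that this is $O(N^{p/2+\epsilon})$.
\end{proof}

\begin{lemma}\label{lem:mean}
In settings {\rm(I)} and {\rm(II)} respectively, one has
\[
\int_{\mathfrak M\cup\mathfrak m}|F|^p\d\alpha\d\lambda\ll Y^{p-3+\epsilon},\qquad
\int_{\mathfrak M\cup\mathfrak m}|F_\pm|^p|F_\mp|^4\d\alpha\d\lambda\ll Z^{p+\epsilon}.
\]
\end{lemma}

\begin{proof}
Majorize the range $|\lambda|\le X^{k-2}$ by a Fej\'er kernel. The first integral is then $\ll X^{k-2}$ times the count in Lemma \ref{lem:count} with $h_1=H=0$. Since $N^3\gg X$ and $3+\cdots+k=p/2-3$, that count is $\ll Y^{p-3+\epsilon}X^{2-k}$.

In the same way, the integral of $|F_+|^p|F_-|^4$ is $\ll X^{k-2}$ times the number of solutions of
\[
[w]+[w']=0,\qquad|[G_+(w)]+[G_-(w')]|\le X^{2-k}.
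\]
Here the $p$-tuple $\mathbf w$ belongs to $I_+$ and the quadruple $\mathbf w'$ to $I_-$. For given $\mathbf w'$, Lemma \ref{lem:count} with $N\asymp Z$ leaves $\ll Z^{p-2+\epsilon}X^{2-k}$ choices for $\mathbf w$. It therefore suffices to show that only $O(Z^{2+\epsilon})$ quadruples $\mathbf w'$ occur.

Put $h_j=[w^j]$ and $h_j'=[w'^j]$. Taylor's theorem gives
\[
(a_1^--a_1^+)h_1'+a_2^+(h_2+h_2')+(a_2^--a_2^+)h_2'\ll1/Z,
\]
where $|a_1^--a_1^+|\asymp Z^2$, $|a_2^+|\asymp1$ and $|a_2^--a_2^+|\asymp Z^{-2}$. As $h_2,h_2'\ll Z^2$, we first obtain $h_1'\ll1$. For each $h_1'$ there are then $O(1)$ choices for the integer $h_2+h_2'$, and each of them confines $h_2'$ to an interval of length $O(Z)$. On eliminating $w_4'$ we find that
\[
h_2'=-2(w_1'-w_3')(w_2'-w_3')+O(Z).
\]
So the product on the right has $O(Z)$ possible values. By the divisor bound its two factors can be chosen in $O(Z^{1+\epsilon})$ ways, the value zero included. Finally there are $O(Z)$ choices for $w_3'$. The other choice of signs is symmetric.
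\end{proof}

\subsection{Weyl-type bounds on the minor arcs}
The next lemma is a weak form of a theorem of Wooley \cite[Theorem 1.6]{Wooley}.

\begin{lemma}\label{lem:inv}
Given $J\ge2$ and $\eta>0$, there is $\sigma>0$ with the following property. If $N$ is large and $|\sum_{w\le N}e(\alpha_1w+\cdots+\alpha_Jw^J)|\ge N^{1-\sigma}$, then there is a positive integer $q\le N^\eta$ with $\|q\alpha_j\|\le N^{\eta-j}$ for $1\le j\le J$.
\end{lemma}

\begin{lemma}\label{lem:weyl}
There is $\sigma>0$ such that, on $\mathfrak m$, one has $|F|\le YX^{-\sigma}$ in setting {\rm(I)} and $\min\{|F_+|,|F_-|\}\le ZX^{-\sigma}$ in setting {\rm(II)}.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $\delta_0$ and $\kappa$; in setting (II) take $\kappa=1/4$. Suppose that $|\lambda|\le X^{k-2}$ and $|F_I|\gg NX^{-\sigma}$. Fix an integer $J\ge k/\kappa$. The difference between $\lambda G$ and its Taylor polynomial of degree $J$ has total variation $\ll X^k(N/X)^{J+1}\ll1$ on $[0,N]$. By partial summation, some initial segment of the corresponding polynomial sum is $\gg NX^{-\sigma}$. That segment must have length $\gg NX^{-\sigma}$. If $\sigma$ is small enough, Lemma \ref{lem:inv} therefore provides $q\le X^\eta$ with
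\begin{equation}\label{eq:approx}
\|q\lambda a_j\|\le X^\eta N^{-j}\qquad(2\le j\le J).
\end{equation}

Whenever $|q\lambda a_j|<1/2$, the bound \eqref{eq:approx} gives $|\lambda a_j|\le X^\eta N^{-j}$. This applies when $j=J$, because $J>k$. The conclusion for $j$ implies that $q\lambda a_{j-1}\ll X^{1+2\eta}N^{-j}$. We may therefore descend from $j$ to $j-1$ as long as $N^j\ge X^{1+3\eta}$. In setting (I) we reach $j=2$. This gives $\lambda\ll X^\eta Y^{-2}$, so the point lies in $\mathfrak M$.

In setting (II), suppose that both sums are large. The descent reaches $j=4$ and gives $\lambda\ll X^{1+\eta}$. Let $q\le X^{2\eta}$ now be the product of the two denominators, so that $\|q\lambda a_j^\pm\|\ll X^{2\eta-j/4}$. We have $|a_j^+-a_j^-|\asymp X^{3/2-j}$. We apply the same reasoning to the three numbers
\[
q\lambda(a_3^+-a_3^-),\qquad q\lambda a_3^+,\qquad q\lambda(a_2^+-a_2^-)
\]
in turn. Each is $o(1)$ by the preceding bound for $\lambda$, and we obtain successively
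\[
\lambda\ll X^{3/4+2\eta},\qquad\lambda\ll X^{1/4+2\eta},\qquad\lambda\ll X^{2\eta}.
\]
Again the point lies in $\mathfrak M$.
\end{proof}

\subsection{Bounds on the minor arcs}
In setting (I) with $s\ge p+1$, Lemmas \ref{lem:mean} and \ref{lem:weyl} give
\begin{equation}\label{eq:minor1}
\int_{\mathfrak m}|F|^s\d\alpha\d\lambda\ll Y^{s-3}X^{-\delta}.
\end{equation}
In setting (II) with $s\ge p+6$, we have $r-1\ge p/2+2$, and so
\[
|F_+F_-|^{r-1}\ll Z^{2r-p-6}\big(|F_+|^p|F_-|^4+|F_+|^4|F_-|^p\big).
\]
Estimating the remaining factor $|F_+F_-|$ trivially on $\mathfrak M$ and by Lemma \ref{lem:weyl} on $\mathfrak m$, we get
\begin{equation}\label{eq:minor2}
\int_{\mathfrak M}|F_+F_-|^r\d\alpha\d\lambda\ll Z^{2r-4+\epsilon},\qquad\int_{\mathfrak m}|F_+F_-|^r\d\alpha\d\lambda\ll Z^{2r-4}X^{-\delta}.
\end{equation}

\section{Trivial Arc Bounds}\label{sec:triv}

Each of our four kernels has Fourier transform $\ll(1+\tau_0\Delta|\lambda|)^{-A}$ for every $A>0$. On $\mathfrak t$ we have $\tau_0\Delta|\lambda|\gg X^{k-\theta-\delta_0}$, and this exponent is positive. The trivial bound for the exponential sums therefore shows that $\mathfrak t$ contributes $O(X^{-A})$ to \eqref{eq:DH}, for every $A>0$.

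\section{Major Arcs}\label{sec:maj}

We begin with a remark on densities. Let $m\ge9$, let $\mathcal I$ be a fixed compact interval, and put $V(\boldsymbol\beta)=\int_{\mathcal I}e(\beta_1u+\beta_2u^2)\d u$. The first and second derivative tests give $V\ll(1+|\boldsymbol\beta|)^{-1/2}$. Hence
\[
\Phi_{m,\mathcal I}(\mathbf a)=\int_{\R^2}V(\boldsymbol\beta)^me(-\boldsymbol\beta\cdot\mathbf a)\d\boldsymbol\beta
\]
is a Lipschitz function. It is the density of the image of Lebesgue measure on $\mathcal I^m$ under $\mathbf u\mapsto(\sum u_i,\sum u_i^2)$. This map is a submersion wherever the $u_i$ are not all equal. The density is therefore positive at the image of every such interior point of $\mathcal I^m$.

In particular, $\Psi(t)=\Phi_{s,[-1,1]}(0,t)$. On the part of $[-1,1]^s$ where $\sum u_i=0$, the maximum of $\sum u_i^2$ is $2r$. It follows that $\Psi$ is positive on $(0,2r)$ and, by continuity, zero elsewhere.

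\subsection{One cluster}
We prove Theorem \ref{thm:asym}. Take $\mathcal I=[-1,1]$ and $\boldsymbol\beta=(Y\alpha,Y^2\lambda)$. On $\mathfrak M$ the derivative $\alpha+\lambda g'(y)$ is monotonic and at most $1/2+o(1)$ in modulus. By \cite[Lemma 4.8]{Titch},
\[
F(\alpha,\lambda)=\int_{-Y}^Ye(\alpha y+\lambda g(y))\d y+O(1)=YV(\boldsymbol\beta)+O(1+|\beta_2|Y^2/X).
\]
Since $|\boldsymbol\beta|\ll Y$, the middle expression and the derivative tests show that $F\ll Y(1+|\boldsymbol\beta|)^{-1/2}$. Hence
\[
F^s-Y^sV^s\ll Y^s(Y^{-1}+Y/X)(1+|\boldsymbol\beta|)^{-(s-3)/2},
\]
and the right side is integrable in $\boldsymbol\beta$. By \eqref{eq:kernel} we have $\widehat\chi_\pm=2\tau_0(1+O(\Delta))$ on $\mathfrak M$. Outside $\mathfrak M$ we have $|\boldsymbol\beta|\gg\Delta^{-1}$, so completing the integral of $V^s$ costs $O(\Delta)$.

Now apply \eqref{eq:DH} with $\chi_\pm$ and $E=E_n$, and use \eqref{eq:minor1} and Section \ref{sec:triv}. Uniformly in $n$, the number of solutions with $\sum x_i=n$ is
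\[
2\tau_0Y^{s-3}\Big(\Phi_{s,[-1,1]}\Big(\frac{n-sX}Y,\frac{E_n}{Y^2}\Big)+O(X^{-\delta})\Big).
\]
Only those $n$ with $n-sX\ll1+Y^2/X$ contribute to $N(R,Y)$ or to the sum in the theorem. For these, the first argument of $\Phi$ is $O(X^{-\delta})$ and may be replaced by $0$. Summing over $n$ proves Theorem \ref{thm:asym}.

The formula in Corollary \ref{cor} is a special case. If $c>\omega$ and $0\le\rho\le1$, then one of $\rho$ and $1+\rho$ lies in $(0,c^2/\omega^2)$. So the continuous function $\mathfrak J$ is positive on $[0,1]$. Now let $c\le\omega$, fix $\eta>0$, and take $R$ large. The formula shows that solutions exist if $\eta<\{sX\}<c^2/\omega^2-\eta$. By \eqref{eq:nrange} there are none if $c^2/\omega^2+\eta<\{sX\}<1-\eta$. Since $sX$ is uniformly distributed modulo $1$ as a function of $R$, the density statement follows.

\subsection{Two clusters}
In setting (II) we do not evaluate the major arc integral. We use it to compare \eqref{eq:norm} with a wider inequality, whose solutions can be counted by prescribing linear and quadratic sums. The asymptotic formula for the latter problem is classical, and we include the argument because we need it in a box.

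\begin{lemma}\label{lem:HK}
Let $r\ge9$. Uniformly for integers $A\equiv B\pmod2$, the number of $\mathbf w\in\{1,\dots,N\}^r$ with $\sum w_i=A$ and $\sum w_i^2=B$ is
\[
\big(\mathfrak S(A,B)\,\Phi_{r,[0,1]}(A/N,B/N^2)+o(1)\big)N^{r-3},\qquad\text{where }\mathfrak S(A,B)\ge1 .
\]
\end{lemma}

\begin{proof}
Let $f=\sum_{w\le N}e(\alpha_1w+\alpha_2w^2)$ and $\eta=1/20$. For $\mathbf b\in(\mathbb Q/\Z)^2$ let $T(\mathbf b)$ be the mean value of $e(b_1w+b_2w^2)$ over a period. Take as major arcs the boxes $|\alpha_j-b_j|\le N^{\eta-j}$ $(j=1,2)$, where $\mathbf b$ has a common denominator at most $N^\eta$. Outside these boxes $f\ll N^{1-\sigma}$, by Lemma \ref{lem:inv}. The sixth moment of $f$ is $O(N^{3+\epsilon})$, by the quadratic case of Vinogradov's mean value theorem, so the minor arcs contribute $o(N^{r-3})$.

On a major arc, splitting into residue classes gives
\[
f=NT(\mathbf b)V\big(N(\alpha_1-b_1),N^2(\alpha_2-b_2)\big)+O(N^{2\eta}),
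\]
where now $\mathcal I=[0,1]$. The error term contributes $O(N^{r-4+7\eta})$ in total. Completing the integral and the series yields the stated formula with
\[
\mathfrak S(A,B)=\sum_{\mathbf b}T(\mathbf b)^re(-b_1A-b_2B),
\]
provided that this series converges absolutely.

Let $m$ be the denominator of $2b_2$. Squaring and differencing shows that $|T(\mathbf b)|^2=1/m$ if $b_1m+b_2m^2\in\Z$, and that $T(\mathbf b)=0$ otherwise. There are thus at most $2m^2$ non-zero terms for each $m$, and the series converges absolutely. The terms with $m=1$ are $\mathbf b=(0,0)$ and $\mathbf b=(\frac12,\frac12)$, and they contribute $2$ because $A\equiv B\pmod 2$. The others contribute at most $2\sum_{m\ge2}m^{-5/2}<1$ in modulus.
\end{proof}

We return to the notation of Section \ref{sec:neg}, with $1/2\le\varrho\le3/2$.

\begin{lemma}\label{lem:lift}
Let $s\ge p+6$, fix $C,\eta>0$, and let $R$ be large. Suppose that $0<b\le C$, and that $(j,l,h)$ is a triple with $|j-2rW|\le C$ and $|\xi|\le C$. Put
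\[
v_\pm^*=\mp\xi/2,\qquad q_\pm^*=\tfrac12\big(t(j,h)-\xi^2\pm d(l,h)\big),
\]
and suppose that, for both signs, $v_\pm^*<rb$ and
\begin{equation}\label{eq:slack}
\eta\le q_\pm^*-(v_\pm^*)^2/r\le(1-1/r)(rb-v_\pm^*)^2-\eta .
\end{equation}
Then $N(R,W+bZ)\gg\tau_0Z^{2r-4}$.
\end{lemma}

\begin{proof}
Put $C'=(r+1)C+1$, and let $I_\pm$ be the interval of numbers $X\pm(W+Zu)$ with $b-C'<u<b$. Consider the tuples $\mathbf x$ with $\sum x_i=n$ whose first $r$ entries lie in $I_+$ and whose next $r$ entries lie in $I_-$, with $x_s=l$ if $s$ is odd. All of them are clustered. Let $M(a)$ be the sum of $\psi_a(\sum g(y_i)-E_n)$ over these tuples. Then $N(R,W+bZ)\gg\tau_0M(\tau_0)$.

Apply \eqref{eq:DH} to the first $2r$ variables, with $\chi=\psi_{\tau_0}-\psi_\Delta$. The transform $\widehat\psi(\tau_0\lambda)-\widehat\psi(\Delta\lambda)$ is $O(\Delta^{1/2})$ on $\mathfrak M$ and $O(1)$ everywhere. By \eqref{eq:minor2} and Section \ref{sec:triv},
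\[
M(\tau_0)=M(\Delta)+O(Z^{2r-4}X^{-\delta}).
\]
It therefore suffices to show that $M(\Delta)\gg Z^{2r-4}$.

We prescribe the sum of the $x_i$ in $I_\pm$ to be the integer $A_\pm=(n-l\pm j)/2$. We prescribe the sum of their squares to be $B_\pm$, where
\[
B_+\equiv A_+\pmod2,\qquad B_-=2h+n-l^2-B_+ .
\]
Then also $B_-\equiv A_-\pmod2$. These data determine $v_\pm$ and $q_\pm$, and they force the triple of $\mathbf x$ to be $(j,l,h)$. By \eqref{eq:exact} we have $v_\pm=v_\pm^*+O(1/Z)$ and $q_++q_-=q_+^*+q_-^*$.

Increasing $B_+$ by $2$ increases $q_+-q_-$ by $4/Z^2$. For any fixed $\eta'>0$, there are thus $\gg\Delta Z^2$ choices of $B_+$ with
\[
|q_+-q_--d(l,h)|\le\eta'\Delta .
\]
For these choices $q_\pm=q_\pm^*+o(1)$. If $\eta'$ is small, \eqref{eq:fine} shows that every corresponding $\mathbf x$ has weight $\gg1/\Delta$ in $M(\Delta)$.

Fix such a choice. In either cluster, use the coordinates $(b-u_i)/C'\in(0,1)$, and let $\mu_1$ and $\mu_2$ be their prescribed sum and sum of squares. By \eqref{eq:slack}, the pair $(\mu_1,\mu_2)$ lies in a fixed compact subset of the region
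\[
0<\mu_1<1,\qquad\mu_1^2/r<\mu_2<\mu_1^2 .
\]
Every point of this region is the image of a point of $(0,1)^r$ whose coordinates are not all equal. So $\Phi_{r,[0,1]}\gg1$ on the compact subset. Integer translations and reflections preserve the parity condition, and $r\ge p/2+3\ge9$. Lemma \ref{lem:HK} therefore gives $\gg Z^{r-3}$ tuples in each cluster. Altogether,
\[
M(\Delta)\gg\Delta^{-1}\cdot\Delta Z^2\cdot Z^{2r-6}=Z^{2r-4}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:pos}}
Put $Y=\omega\sqrt X+cZ$, and note that $\tau_0Z^{2r-4}\asymp X^{r/2+1-\theta}$.

Suppose first that $X^{-3/10}\le\{sX\}\le1/2$. Define $Y'$ by $Y'^2=2\omega^2X\{sX\}$, so that $X^{7/20}\ll Y'\le\omega\sqrt X$. Apply Theorem \ref{thm:asym} to $Y'$. The term $n=\lfloor sX\rfloor$ equals $\Psi(r)>0$, and the other terms are non-negative. Hence $N(R,Y)\gg\tau_0Y'^{\,s-3}$, which suffices.

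In the remaining case we choose $n$ with $1/2<\varrho<1+X^{-3/10}$. Then $\nu=\omega Z(1-\sqrt\varrho)\ge-o(1)$ and $Y=W+(c+\nu)Z$. We must find a triple to which Lemma \ref{lem:lift} applies with some $b\le c+\nu$. Let $\nu_1$ be a large constant.

\emph{Suppose that $\nu\ge\nu_1$.} Take $b=\nu_1$, and take $l=\lfloor X\rfloor$ if $s$ is odd, so that $\xi=o(1)$. As $h$ varies, $d(l,h)$ runs through an arithmetic progression with bounded difference. We choose $h$ with $d(l,h)\ll1$. As $j$ varies in its class modulo $2$, the number $t(j,h)$ runs through a progression with difference $4\omega\sqrt\varrho$. We choose $j$ with $|d(l,h)|+4\le t(j,h)\ll1$. Then $2h+S_0\ll Z$, whence $j-2rW\ll1$. Moreover $2-o(1)\le q_\pm^*\ll1$, with a constant independent of $\nu_1$. So \eqref{eq:slack} holds with $\eta=1$, provided that $\nu_1$ is large enough.

\emph{Suppose that $\nu<\nu_1$.} Take $b=c+\nu$ and $\nu^+=\max\{\nu,0\}$. Fix $c_0$ with $\omega_0<c_0<c$, and put $\eta=r(r-1)(c-c_0)^2/16$. For large $R$ we have $b\ge c_0+\nu^++(c-c_0)/2$. By \eqref{eq:def}, there is a vector $\mathbf u$ admissible in the definition of $D(c_0,\nu^+)$ whose data $q_\pm^0$, $\xi^0$ satisfy
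\[
\mathbf z^0:=\big(q_+^0+q_-^0+(\xi^0)^2+4\eta,\ q_+^0-q_-^0+2\nu^+\xi^0\big)\in\mathbf z+\Lambda .
\]
Apply \eqref{eq:var} with the bound $c_0+\nu^+$. It shows that the numbers $\mp\xi^0/2$ and $q_\pm^0+2\eta$ satisfy \eqref{eq:slack} with $2\eta$ in place of $\eta$. It also gives $\mp\xi^0/2\le rb-r(c-c_0)/2$.

Let $\eta'>0$ be a small constant. We claim that there is a triple with $\xi=\xi^0+o(1)$ and
\[
\big|\mathbf z+\omega\big(2(n-j),\ l-2h/\gamma\big)-\mathbf z^0\big|\le\eta'.
\]
For even $s$ this is clear, since $\Lambda=\Lambda_0$. For odd $s$, the multiples of $(2\omega,\omega)$ are dense in the compact group $\Lambda/\Lambda_0$. So there is a constant $L$ such that any $L$ consecutive multiples are $\eta'$-dense in this group. We may therefore choose $l$ within $L$ of $X+Z\xi^0$ so that $l(2\omega,\omega)$ is within $\eta'$ of $\mathbf z^0-\mathbf z$ modulo $\Lambda_0$. A suitable choice of $j\equiv n-l\pmod 2$ and $h$ then proves the claim.

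For this triple, Lemma \ref{lem:lattice} gives $j-2rW\ll1$ and
\[
q_\pm^*=q_\pm^0+2\eta+O(\eta')+o(1).
\]
If $\eta'$ is small enough, \eqref{eq:slack} holds. All the bounds are uniform, because $\nu<\nu_1$. Lemma \ref{lem:lift} now completes the proof of Theorem \ref{thm:pos}.

\end{document}
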